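\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\wH}{\widehat H}
\newcommand{\nat}{^{\natural}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lb}{\mathfrak b}
\newcommand{\Lc}{\mathfrak c}
\newcommand{\Lf}{\mathfrak f}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\Lr}{\mathfrak r}
\newcommand{\Ls}{\mathfrak s}
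\newcommand{\Lt}{\mathfrak t}

\newtheorem*{Theor*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{MainLemma*}{Basic Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\title[Invariant connections on homogeneous spaces of reductive groups]
{Invariant linear connections\\ on homogeneous spaces of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all homogeneous spaces of connected real or complex reductive Lie groups that carry an invariant linear connection. No condition is imposed on the stabilizer.
\end{abstract}

\maketitle

\section*{Introduction}

Which homogeneous spaces $X=G/H$ of a connected Lie group carry an invariant linear connection? By Nomizu \cite{N}, one exists if $X$ is a reductive homogeneous space, that is, if $\Lh$ has an $H$-invariant complement in $\Lg$. Wang \cite{W} and Vinberg \cite{V} reduced the question for a given pair $(G,H)$ to a system of linear equations. Its solvability was later identified with the vanishing of an Atiyah class, with a Poincar\'e--Birkhoff--Witt property, and with the local linearizability of the action of $H$ (see \cite{CCT}, \cite{B}, \cite{LV}). These criteria do not say which pairs occur. In that direction, Vinberg \cite{V} related locally flat invariant connections to linear representations with an open orbit. Pikulin and Tevelev \cite{PT} settled the case of adjoint orbits of complex reductive groups and their coverings. In particular, they showed that the only non-zero nilpotent orbits of simple groups with an invariant connection are the minimal orbits of the symplectic groups.

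We answer the question for every homogeneous space of a reductive group. Let $G$ be a connected Lie group over $\bbF=\bbR$ or $\bbC$ with reductive Lie algebra $\Lg$, and let $H$ be a closed Lie subgroup. It need not be algebraic and may have infinitely many components. Over $\bbC$, connections are holomorphic. An element of $\Lg$ is called nilpotent if it lies in $[\Lg,\Lg]$ and is $\ad$-nilpotent.

Let $\Lp\supset\Lh$ be an $H$-invariant subalgebra of $\Lg$. A \emph{linear model} of $\Lp$ consists of a $\Lp$-module $V$, a linear action of $H$ on $V$ for which the map $\Lp\otimes V\to V$ is equivariant, and an $H$-fixed vector $v$ such that
$$\Lp v=V,\qquad \Lp_v:=\{\xi\in\Lp\mid \xi v=0\}=\Lh .$$
Thus $V\cong\Lp/\Lh$ as an $H$-module. If $H$ is connected, only the two displayed equalities need to be required.

\begin{Theor*}
For $X=G/H$ as above, each of the following conditions implies the other two:
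\begin{itemize}
\item[(a)] $X$ carries an invariant linear connection;
\item[(b)] some $H$-invariant subalgebra $\Lp\supset\Lh$ has both an $H$-invariant complement in $\Lg$ and a linear model;
\item[(c)] some $H$-invariant subalgebra $\Lp\supset\Lh$ has the form $\Lp=\Ls\oplus\La$, where $\Ls$ is semisimple and $\La$ is central in $\Lp$ and contains no non-zero nilpotent element of $\Lg$, and $\Lp$ has a linear model with $\Ls v=V$.
\end{itemize}
\end{Theor*}

Geometrically, $X$ is locally fibred over a reductive homogeneous space, and the fibre is an open orbit of a semisimple linear group. The case $V=0$ is Nomizu's, and the case $\Lp=\Lg$ gives locally flat spaces. Every module with an open orbit of a semisimple group occurs in the answer. For algebraic groups the result takes the following form.

\begin{Corollary}\label{alg}
Let $H$ be an algebraic subgroup of a connected reductive algebraic group $G$ over $\bbC$. These properties of $X=G/H$ are equivalent:
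\begin{itemize}
\item[(i)] $X$ carries an invariant linear connection;
\item[(ii)] the tangent bundle of $X$ has a holomorphic connection;
\item[(iii)] $X$ is the open orbit of an irreducible affine $G$-variety with at most quotient singularities.
\end{itemize}
If they hold, then $\bbC[X]$ is finitely generated, and one can take $\operatorname{Spec}\bbC[X]$ in {\rm(iii)}.
\end{Corollary}

\begin{Corollary}\label{metric}
If $G$ and $H$ are as in the Theorem and $G/H$ has an invariant pseudo-Riemannian metric, then $G/H$ is a reductive homogeneous space.
\end{Corollary}

Our starting point is the argument of \cite{PT}, which uses an $\Lsl_2$-triple to turn a connection into a representation. We replace the triple by a minimal reductive group containing the stabilizer. Such groups are the subject of the generalized Jacobson--Morozov theorem of Andr\'e--Kahn \cite{AK} and O'Sullivan \cite{OS}, and \S1 collects what we need about them. The Basic Lemma of \S2 produces the vector $v$. The Theorem follows in \S3. In \S4 we prove the corollaries and recover the result of \cite{PT} on nilpotent orbits without using tables.

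\section*{\S1. Basics on connections and reductive hulls}

Let $\Lp\supset\Lh$ be an $H$-invariant subalgebra of $\Lg$, and write $\ol\xi=\xi+\Lh$. A \emph{connection map} for $\Lp$ is an $H$-equivariant linear map $\Gamma:\Lp\to\End(\Lp/\Lh)$ such that
$$\Gamma_\alpha\ol\xi=\ol{[\alpha,\xi]}\quad\text{for all }\alpha\in\Lh,\ \xi\in\Lp.$$
Invariant linear connections on $X$ correspond bijectively to connection maps for $\Lg$ (\cite{W}, \cite[Theorem~2]{V}). The first lemma is the reduction used in \cite[Lemma~2]{PT}.

\begin{Lemma}\label{red}
If $\Lp$ has an $H$-invariant complement $\Lf$ in $\Lg$, then $\Lg$ has a connection map if and only if $\Lp$ has one.
\end{Lemma}

\begin{proof}
As $H$-modules, $\Lg/\Lh=\Lp/\Lh\oplus\Lf$ and $\Lf\cong\Lg/\Lp$. Given a connection map for $\Lg$, restrict it to $\Lp$ and take its component in $\End(\Lp/\Lh)$. Given a connection map $\Gamma$ for $\Lp$, let $\xi\in\Lp$ act by $\Gamma_\xi$ on $\Lp/\Lh$ and by $\ad\xi$ on $\Lg/\Lp$, and let $\Lf$ act by zero.
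\end{proof}

In the rest of this section and in \S2, groups are linear algebraic groups over $\bbC$, possibly disconnected, and modules are rational and finite-dimensional. The identity component of $K$ is $K^0$. The next lemma is standard.

\begin{Lemma}\label{open}
Let a reductive group $K$ have an open orbit $O=Kv$ in a module $V$. Suppose that no non-trivial character of $K$ is trivial on $K_v$. Then $V\setminus O$ has codimension at least $2$, the group $(K^0)_v$ is connected, and each of its characters extends to $K^0$.
\end{Lemma}

\begin{proof}
A reduced equation of the divisorial part of $V\setminus O$ is a semi-invariant that does not vanish at $v$. Its weight is trivial on $K_v$, so it is invariant and hence constant. Therefore $O=K^0v$ is simply connected, and $(K^0)_v$ is connected. All line bundles on $O$ are trivial. So for a character $\chi$ of $(K^0)_v$ there is an invertible regular function $f$ on $K^0$ with $f(1)=1$ and $f(gx)=f(g)\chi(x)$ for $x\in(K^0)_v$. By Rosenlicht's theorem, an invertible function on a connected group with $f(1)=1$ is a character.
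\end{proof}

Let $K$ be reductive and let $M$ be a $K$-module. Every orbit closure in $M$ contains exactly one closed orbit, and invariant polynomials separate closed orbits. By Matsushima's criterion, the reductive subgroups of $K$ are exactly the stabilizers of vectors with closed orbits in $K$-modules. We also use three further facts.

\begin{itemize}
\item[(F1)] (Kempf \cite{K}.) If $K$, $M$ and $t\in M$ are defined over $\bbF$, then the closed orbit in $\ol{Kt}$ has an $\bbF$-point.
\item[(F2)] (Luna \cite{L1}.) Let $Ky\subset M$ be closed, and let $\mathcal N$ be the null cone of $K_y$ in a $K_y$-invariant complement of $\Lk y$. Then $[g,n]\mapsto g(y+n)$ is a bijection from $K\times_{K_y}\mathcal N$ onto $\{t\in M\mid y\in\ol{Kt}\}$.
\item[(F3)] (Luna \cite{L2}.) Let $R\subset K$ be a reductive subgroup with centralizer $Z$, and let $y\in M^R$. Then $Ky$ is closed if and only if $Zy$ is closed.
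\end{itemize}

A reductive group $K$ is a \emph{hull} of its algebraic subgroup $\wH$ if no proper reductive subgroup of $K$ contains $\wH$. In this case $K=K^0\wH$, and no non-trivial character of $K$ is trivial on $\wH$. We write $t\mapsto t\nat$ for the $K$-equivariant projection $M\to M^K$. In particular, a linear map $\phi$ between $K$-modules has a $K$-equivariant part $\phi\nat$.

The following lemma belongs to the theory of \cite{AK} and \cite{OS}. We include a proof of the version we use.

\begin{Lemma}\label{hull}
Let $\wH\subset K$ be defined over $\bbF$, with $K$ reductive. Suppose that no proper reductive $\bbF$-subgroup of $K$ contains $\wH$. Then $K$ is a hull of $\wH$. For every $K$-module $M$ and every $t\in M^{\wH}$ we have $t\nat\in\ol{Kt}$, and
\begin{equation}\label{mult}
\Phi(t)\nat=\Phi(t\nat)
\end{equation}
for every $K$-equivariant polynomial map $\Phi$ from $M$ to a $K$-module.
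\end{Lemma}

\begin{proof}
First let $M$ and $t$ be defined over $\bbF$. By (F1), the closed orbit in $\ol{Kt}$ has an $\bbF$-point $y$. Choose the complement in (F2) over $\bbF$. We get a $K$-equivariant map $r:\ol{Kt}\to Ky$, which commutes with complex conjugation if $\bbF=\bbR$. The stabilizer of $r(t)$ is a reductive $\bbF$-subgroup containing $\wH$, so it equals $K$. Thus $y$ is fixed by $K$, and $y=y\nat=t\nat$.

Every $K$-module embeds in one defined over $\bbF$, and in such a module $M$ the $\bbF$-points are Zariski dense in $M^{\wH}$. The condition $t\nat\in\ol{Kt}$ is Zariski closed, since it means that all invariant polynomials agree at $t$ and $t\nat$. Hence it holds for all $M$ and all $t\in M^{\wH}$.

Now $\Phi(t\nat)$ is a fixed point in $\ol{K\Phi(t)}$, which gives \eqref{mult}. Finally, a reductive subgroup containing $\wH$ is the stabilizer of some $t\in M^{\wH}$ with closed orbit. Then $t=t\nat$, so this subgroup is $K$.
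\end{proof}

From here to the end of \S2, $K$ is a hull of $\wH$. By \eqref{mult}, we have $(\phi\psi)\nat=\phi\nat\psi\nat$ for $\wH$-equivariant linear maps between $K$-modules, and $\det\phi=\det\phi\nat$ for $\wH$-equivariant endomorphisms. We denote the Jordan decomposition in $\Lk$ by $\alpha=\alpha_s+\alpha_n$.

\begin{Lemma}\label{sl2}
Let $\phi$ be an $\wH$-equivariant linear map from $\Lk$ to a $K$-module, and let $\alpha\in\Lie\wH$ satisfy $\phi(\alpha)=0$. Then $\phi\nat(\alpha_s)=0$. If $\alpha$ is nilpotent, then $\phi\nat(\alpha)=0$.
\end{Lemma}

\begin{proof}
Both $\alpha_s$ and $e=\alpha_n$ lie in $\Lie\wH$, so they annihilate the tensor $\phi$. Choose an $\Lsl_2$-triple $(f,h,e)$ commuting with $\alpha_s$, taking $f=h=0$ if $e=0$. All $h$-weights occurring in $\phi$ are non-negative. Its component $\psi$ of weight $0$ therefore lies in $\ol{K\phi}$, and it is annihilated by $\alpha_s,f,h,e$. So $\psi$ is fixed by the smallest algebraic subgroup $R$ whose Lie algebra contains these four elements. This subgroup is reductive.

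Put $\beta=\alpha_s$ if $\alpha_s\ne0$, and $\beta=e$ otherwise. Then $\psi(\beta)$ is the component of $\phi(\alpha)$ of weight $0$ or $2$, respectively, so $\psi(\beta)=0$. The centralizer $Z$ of $R$ fixes $\beta$, and hence every map in $\ol{Z\psi}$ kills $\beta$. By (F3), the closed $Z$-orbit in $\ol{Z\psi}$ lies in the closed $K$-orbit in $\ol{K\phi}$, which is $\{\phi\nat\}$. Thus $\phi\nat(\beta)=0$.
\end{proof}

\section*{\S2. Isotropy representations that extend to a hull}

\begin{MainLemma*}
Let $K$ be a hull of $\wH$. Let $p:\Lk\to E$ be an $\wH$-equivariant linear surjection onto a $K$-module, with kernel $\Lh\subset\Lie\wH$. Put $\Ls=[\Lk,\Lk]\cap\ker p\nat$. Then there are a $K$-module $V$ and a vector $v\in V^{\wH}$ such that
$$\Ls v=V,\qquad \Ls_v=\Lh\cap[\Lk,\Lk].$$
If the data are defined over $\bbF$, then $V$ and $v$ can be chosen over $\bbF$.
\end{MainLemma*}

Note that $\Lh$ is an ideal of $\Lie\wH$, not necessarily algebraic, and that $\Ls$ is a $K$-invariant semisimple ideal of $\Lk$. We need two lemmas. The first constructs a vector with an open orbit. It uses the Casimir operator as in the proof of Whitehead's lemma, but the cocycle identity now holds only up to a torsion term.

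\begin{Lemma}\label{cas}
Let $\Ls\subset\Lq$ be $K$-invariant ideals of $\Lk$, with $\Ls$ semisimple. Let $p:\Lq\to E$ be an $\wH$-equivariant linear surjection onto a $K$-module, such that $\ker p\subset\Lie\wH$ and $p\nat(\Ls)=0$. Then there is an $\wH$-fixed vector $v\in\Ls E$ with
$$\Lq v=\Ls E,\qquad E=\Ls E\oplus p(\Lq_v).$$
\end{Lemma}

\begin{proof}
The expression $\xi\,p(\eta)-\eta\,p(\xi)-p([\xi,\eta])$ is skew-symmetric in $\xi,\eta\in\Lq$. It vanishes for $\xi\in\ker p$, because $p$ commutes with $\Lie\wH$. So there is an $\wH$-equivariant bilinear map $\sigma:E\times E\to E$ with
$$\xi\,p(\eta)=\eta\,p(\xi)+p([\xi,\eta])+\sigma(p(\xi),p(\eta)).$$
Let $\{\xi_i\}$ and $\{\xi^i\}$ be bases of $\Ls$ dual with respect to the Killing form. The tensor $\sum\xi_i\otimes\xi^i$ is $K$-invariant, so the vector
$$v=\sum_i\xi_i\,p(\xi^i)\in\Ls E$$
is fixed by $\wH$. Let $\Omega=\sum\xi_i\xi^i$ be the Casimir operator. For $\xi\in\Lq$ we obtain
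$$\xi v=\sum_i\Big([\xi,\xi_i]\,p(\xi^i)+\xi_i\,p([\xi,\xi^i])\Big)
+\Omega\,p(\xi)+\sum_i\xi_i\,\sigma(p(\xi),p(\xi^i)).$$
The first sum vanishes by the invariance of $\sum\xi_i\otimes\xi^i$. Hence $\xi v=D(p(\xi))$, where
$$D:E\to\Ls E,\qquad D(w)=\Omega w+\sum_i\xi_i\,\sigma(w,p(\xi^i)).$$
The map $D$ depends on $(\sigma,p)$ polynomially and $K$-equivariantly. Since $p\nat(\xi^i)=0$, formula \eqref{mult} gives $D\nat=\Omega$. The operator $\Omega$ is invertible on $\Ls E$, and therefore so is $D$. Thus $\Lq v=\Ls E$ and $E=\Ls E\oplus\ker D$, while $\ker D=p(\Lq_v)$.
\end{proof}

The second lemma rules out trivial summands, on which the Casimir operator gives no information.

\begin{Lemma}\label{triv}
Let $\Ls$ be a $K$-invariant semisimple ideal of $\Lk$. Let $p:\Ls\to E$ be an $\wH$-equivariant linear surjection onto a $K$-module. Suppose that $\Lm=\ker p$ lies in $\Lie\wH$ and is spanned by nilpotent elements. Then $\Ls E=E$.
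\end{Lemma}

\begin{proof}
We have $E=\Ls E\oplus U$, where $U=E^{\Ls}$ is a $K$-submodule, and we must show that $U=0$. Identify $\Ls$ with $\ad\Ls\subset\End\Ls$. Let $B\subset\End\Ls$ be the associative algebra of operators commuting with $\Lm$, and put $\Ln=p^{-1}(U)$. Since $p([\Lm,\Ln])=\Lm U=0$, the space $\Ln$ normalizes $\Lm$, and hence also $B$. So for $u=p(x)\in U$ the derivation $\partial_u=[x,\cdot\,]$ of $B$ is well defined. It preserves $B\cap\Ls$.

Extend each $\lambda\in U^*$ by zero on $\Ls E$, and define $z(\lambda)\in\Ls$ by
$$\tr(\xi\,z(\lambda))=\lambda(p(\xi))\quad\text{for all }\xi\in\Ls.$$
The map $z$ is $\wH$-equivariant and $\Lm$ kills $U^*$, so $z(\lambda)\in B$. For $r\ge0$ consider the $\wH$-equivariant map
$$z_r:U^{\otimes r}\otimes U^*\to\Ls,\qquad
u_1\otimes\dots\otimes u_r\otimes\lambda\mapsto\partial_{u_1}\cdots\partial_{u_r}z(\lambda).$$
The algebra $\Ls$ acts trivially on its source and has no non-zero invariants in its target. Hence $z_r\nat=0$. For $n\ge1$ let $T_{r_1,\dots,r_n}=\tr(z_{r_1}\cdots z_{r_n})$, a multilinear form in which each factor has its own arguments. By \eqref{mult},
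\begin{equation}\label{traces}
T_{r_1,\dots,r_n}\nat=0.
\end{equation}

We now compute these forms in another way. The kernel $J$ of the form $\tr(ab)$ on $B$ is the radical of $B$. Thus $C=B/J$ is semisimple, and $\tr$ descends to $C$ and gives a non-degenerate form on it. An element $x\in\Ln$ satisfies $[x,J]\subset J$, so it preserves the flag of subspaces $J^i(\Ls)$, and $\tr(xJ)=0$. Moreover $\tr(\Lm B)=0$, because $\Lm$ is spanned by nilpotent operators commuting with $B$. Consequently there is an $\wH$-equivariant linear map $\theta:U\to C$ with
$$\tr\big(\theta(p(x))\,b\big)=\tr(xb)\quad\text{for all }x\in\Ln,\ b\in B.$$
The identity $\tr([x,a]b)=\tr(x[a,b])$ shows that $\partial_u$ induces $[\theta(u),\cdot\,]$ on $C$. Let $\zeta:U^*\to C$ be the reduction of $z$. Then $z_r$ is congruent modulo $J$ to
\begin{equation}\label{comm}
[\theta(u_1),[\dots,[\theta(u_r),\zeta(\lambda)]\dots]],
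\end{equation}
and
\begin{equation}\label{pair}
\tr(\theta(u)\zeta(\lambda))=\lambda(u).
\end{equation}

The group $\Aut(C,\tr)$ of trace-preserving automorphisms of $C$ is reductive. Embed $\wH$ diagonally in $K\times\Aut(C,\tr)$, and take a hull $K'$ of $\wH$ there. It projects onto $K$, so the operation $\natural$ on $K$-modules is the same for $K'$ as for $K$. Using $K'$ we can also form $\theta\nat$ and $\zeta\nat$.

Let $I\subset C$ be the associative algebra without unit generated by all elements \eqref{comm}, with $\theta\nat,\zeta\nat$ in place of $\theta,\zeta$. By \eqref{traces} and by \eqref{mult} for $K'$, the trace vanishes on $I$. Thus all positive powers of any element of $I$ have trace zero. So the elements of $I$ are nilpotent, and $I$ is a nilpotent algebra. Since $[\theta\nat(u),I]\subset I$, left multiplication by $\theta\nat(u)$ preserves the flag $C\supset IC\supset I^2C\supset\cdots$. Therefore $\theta\nat(u)\zeta\nat(\lambda)$ is nilpotent and has trace zero. On the other hand, applying $\natural$ to \eqref{pair} gives $\tr(\theta\nat(u)\zeta\nat(\lambda))=\lambda(u)$. Hence $U=0$.
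\end{proof}

\begin{proof}[Proof of the Basic Lemma]
Let $\Lm$ be the span of the nilpotent elements of $\Lk$ that lie in $\Lh$. By Lemma~\ref{sl2}, $\Lm\subset\Ls$. Also $[\Lh,\Lh]\subset\Lm$. Indeed, $[\Lh,\Lh]$ is the sum of a semisimple subalgebra, which is spanned by nilpotent elements, and of $[\Lh,\operatorname{rad}\Lh]$, which consists of them. We first prove that
\begin{equation}\label{m}
\Lh\cap[\Lk,\Lk]=\Lm.
\end{equation}

Lemma~\ref{cas} with $\Lq=\Lk$ gives an $\wH$-fixed vector $w$ whose $K$-orbit is open in $\Ls E$, and an isomorphism of $\wH$-modules $\Lk_w/\Lh\cong E/\Ls E$. Thus $\Ls\cap\Lie\wH$ acts trivially on $\Lk_w/\Lh$. In particular, $\Lh\cap\Ls$ is an ideal of $\Lk_w$. So the group $Q=(K_w)^0$ preserves $\Lh\cap\Ls$, and hence preserves the span $\Lm$ of its nilpotent elements. Being a subalgebra spanned by nilpotent elements, $\Lm$ is algebraic. It is therefore the Lie algebra of a connected normal subgroup $M\subset Q$.

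Take $\alpha\in\Lh\cap[\Lk,\Lk]$. By Lemma~\ref{sl2}, $\alpha_s\in\Ls\cap\Lie\wH$, so $\alpha_s$ acts trivially on $\Lk_w/\Lh$. It also acts trivially on $\Lh/\Lm$, because $\alpha$ does. Since $\alpha_s$ is semisimple, its image in $\Lie(Q/M)$ is central. By Lemma~\ref{open}, all characters of $Q$ extend to $K^0$, so their differentials vanish at $\alpha_s\in[\Lk,\Lk]$. But in the Lie algebra of a connected group, a central element killed by all characters is tangent to the unipotent radical, and so is zero if it is semisimple. Therefore $\alpha_s\in\Lm$. Then $\alpha_n\in\Lh$, so $\alpha_n\in\Lm$ as well. This proves \eqref{m}.

The subspace $\Lh+[\Lk,\Lk]$ is invariant under $K=K^0\wH$. Let $\Lb$ be the sum of a $K$-invariant complement of it in $\Lk$ and a $K$-invariant complement of $\Ls$ in $[\Lk,\Lk]$. By \eqref{m} we have $\Lk=(\Ls+\Lh)\oplus\Lb$, so $E=p(\Ls)\oplus p(\Lb)$ as an $\wH$-module. Let $\varepsilon$ be the projection onto the first summand. Then $\varepsilon\nat$ is a projection onto a $K$-submodule $V$. The $\wH$-equivariant operator
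$$\gamma=\varepsilon\nat\varepsilon+(1-\varepsilon\nat)(1-\varepsilon)$$
satisfies $\gamma\nat=1$ and $\gamma\varepsilon=\varepsilon\nat\gamma$. So it is invertible and maps $p(\Ls)$ onto $V$.

The map $\gamma p:\Ls\to V$ is thus surjective with kernel $\Lm$, and its $K$-equivariant part is zero. Lemma~\ref{triv} gives $\Ls V=V$. Lemma~\ref{cas} with $\Lq=\Ls$ now gives $v\in V^{\wH}$ with $\Ls v=V$ and $\Ls_v\subset\Lm$. The opposite inclusion holds because $\Lm\subset\Lie\wH$. If the data are defined over $\bbF$, choose $\Lb$ over $\bbF$. The formulas for $V$, $\gamma$ and $v$ are then defined over $\bbF$.
\end{proof}

\section*{\S3. Proof of the Theorem}

$(b)\Rightarrow(a)$. Identify $\Lp/\Lh$ with $V$ by $\ol\xi\mapsto\xi v$. Since $\alpha\xi v=[\alpha,\xi]v$ for $\alpha\in\Lh$, the representation of $\Lp$ in $V$ is a connection map for $\Lp$. Now apply Lemma~\ref{red}.

\smallskip
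$(c)\Rightarrow(b)$. We construct an $H$-equivariant projection $\Lg\to\Lp$. Extend the Killing form of $[\Lg,\Lg]$ to a non-degenerate invariant symmetric form on $\Lg$. It is non-degenerate on $\Ls=[\Lp,\Lp]$, and the orthogonal projection $\Lg\to\Ls$ is $H$-equivariant and kills $\La$.

The semisimple parts of the elements of $\La$ form a commutative subalgebra $\Lt$. By assumption, $a\mapsto a_s$ is an isomorphism of $H$-modules $\La\to\Lt$. The centralizer of $\Lt$ becomes a Levi subalgebra over $\bbC$. The form is non-degenerate on its centre $\Lt'$, and $H$ acts on $\Lt'$ through a finite group. The derived algebra of this centralizer is orthogonal to $\Lt'$ and contains $\Ls$ and all $a_n$, $a\in\La$. Compose the orthogonal projection $\Lg\to\Lt'$ with an $H$-equivariant projection $\Lt'\to\Lt\cong\La$. The resulting map kills $\Ls$ and is the identity on $\La$. Adding it to the projection onto $\Ls$, we get the required projection.

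\smallskip
$(a)\Rightarrow(c)$. If $\bbF=\bbR$, we complexify all spaces and maps without changing notation, and make all choices over $\bbR$. Realize $\Lg$ as the Lie algebra of the algebraic group $G_{\rm ad}\times T$, where $G_{\rm ad}$ is the adjoint group and $T$ is a split torus whose Lie algebra is the centre of $\Lg$. Let $\wH$ be the product of $T$ and the Zariski closure of $\Ad H$. Then $\Lh\subset\Lie\wH$, the group $\wH$ preserves $\Lh$, and connection maps are $\wH$-equivariant.

Let $L$ be a minimal reductive $\bbF$-subgroup of $G_{\rm ad}\times T$ containing $\wH$, and put $W=\Ll/\Lh$. Since $\Ll$ has an $L$-invariant complement in $\Lg$, Lemma~\ref{red} gives a connection map $\Gamma:\Ll\to\End W$. Embed $\wH$ diagonally in $L\times GL(W)$. This takes $\Lh$ to
$$\Lh'=\{(\alpha,\Gamma_\alpha)\mid\alpha\in\Lh\}.$$
Let $K$ be a minimal reductive $\bbF$-subgroup of $L\times GL(W)$ containing $\wH$. By Lemma~\ref{hull} it is a hull of $\wH$. The projection $\kappa:\Lk\to\Ll$ is surjective by the minimality of $L$. Let $\Lc\subset\End W$ be its kernel, and choose a $K$-equivariant projection $\pi:\End W\to\Lc$. Define
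$$p:\Lk\to W\oplus\Lc,\qquad p(\xi,Y)=\big(\ol\xi,\ \pi(Y-\Gamma_\xi)\big).$$
This is an $\wH$-equivariant map to a $K$-module. It is the identity on $\Lc$ and is surjective. It kills $\Lh'$, so $\ker p=\Lh'$ by dimension.

As the restriction of $p$ to $\Lc$ is $K$-equivariant, $p\nat$ is also the identity on $\Lc$. Hence $\kappa$ maps the ideal $\Lr=\ker p\nat$ isomorphically onto an ideal of $\Ll$. Put
$$\Ls'=\Lr\cap[\Lk,\Lk]=[\Lr,\Lr],\qquad \Ls=\kappa(\Ls')=\kappa(\Lr)\cap[\Ll,\Ll].$$
The Basic Lemma gives a $K$-module $V$ and a vector $v\in V^{\wH}$, both defined over $\bbF$, with $\Ls'v=V$ and $\Ls'_v=\Lh'\cap[\Lk,\Lk]$.

Let $\alpha\in\Lh\cap[\Ll,\Ll]$ and $\alpha'=(\alpha,\Gamma_\alpha)$. By Lemma~\ref{sl2}, $\alpha'_s\in\Lr$. Since $\kappa(\alpha'_s)=\alpha_s\in[\Ll,\Ll]$, we get $\alpha'_s\in\Ls'$. Nilpotent elements of $\Lk$ lie in $[\Lk,\Lk]$, so $\alpha'\in\Lh'\cap[\Lk,\Lk]=\Ls'_v$. Consequently
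\begin{equation}\label{final}
\Lh\cap[\Ll,\Ll]=\Lh\cap\Ls=\kappa(\Lh'\cap\Ls').
\end{equation}

Put $\Lp=\Ls+\Lh$. By \eqref{final} and a dimension count, $\kappa:\Ls'+\Lh'\to\Lp$ is an $H$-equivariant isomorphism of Lie algebras. It makes $V$ a $\Lp$-module with $\Ls v=V$ and $\Lp_v=\Lh$. Thus $(V,v)$, with $H$ acting through $\wH\subset K$, is a linear model of $\Lp$. As $\Ls$ is a semisimple ideal of $\Lp$, we have $\Lp=\Ls\oplus\La$, where $\La$ is the centralizer of $\Ls$ in $\Lp$. By \eqref{final}, $\Lp\cap[\Ll,\Ll]=\Ls$, so $\La\cap[\Ll,\Ll]=0$. Therefore $\La$ is commutative and contains no non-zero nilpotent element. This establishes (c).\qed

\begin{Remark*}
The implication $(a)\Rightarrow(b)$ can fail if $G$ is not reductive. Take $G=SL_2\ltimes\bbF^2$ and $H=\bbF^2$. Then $X=SL_2$ has an invariant connection. An $H$-invariant complement of $\Lp$ commutes with $\Lh$, so it is zero and $\Lp=\Lg$. A linear model would then be a three-dimensional $\Lsl_2$-module with an open orbit, and there is none.
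\end{Remark*}

\section*{\S4. Proofs of the corollaries}

Suppose that $X$ carries an invariant connection. Take $\Lp=\Ls\oplus\La$, $V$ and $v$ as in (c), complexified if $\bbF=\bbR$. Note that $\Lp=\Ls+\Lh$, and that $\Lp$ has an $H$-invariant complement by \S3. Let $S$ be the simply connected complex group with Lie algebra $\Ls$. By Lemma~\ref{open}, $S_v$ is connected and the complement of $O=Sv$ has codimension at least $2$ in $V$. We shall use the following consequence.

\begin{itemize}
\item[($*$)] If an $S$-module has a non-degenerate $\Ls_v$-invariant symmetric (or skew-symmetric) form, then it has a non-degenerate $S$-invariant form of the same type.
\end{itemize}

Indeed, the form defines an equivariant regular map from $O$ to the space of forms of that type. This map extends to $V$, and its determinant is constant. Its value at $0$ is the required form.

\begin{proof}[Proof of Corollary~\ref{alg}]
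(i)$\Rightarrow$(iii). Let $P$ be the product of $H$ and the image of $S$ in $G$. It is an algebraic subgroup with Lie algebra $\Lp$, and it is reductive because $\La$ has no non-zero nilpotent elements. We have $P/H=S/H_1$, where $H_1$ is the preimage of $H$ in $S$, and $H_1^0=S_v$. So $P/H=O/F$, where the finite group $F=H_1/S_v$ acts by $x:gv\mapsto gx^{-1}v$.

Let $\tau$ be the action of $H_1$ on $V$ that comes from the action of $H$ in the linear model. Then $\tau(x)gv=xgx^{-1}v$. Hence the action of $F$ on $O$ is given by the linear operators $x^{-1}\tau(x)$. It follows that $\bbC[P/H]=\bbC[V]^F$, so $P$ acts on $V/F$. The variety
$$Y=G\times_P(V/F)$$
is affine and normal, and it has at most quotient singularities. It contains $X$ as an open orbit whose complement has codimension at least $2$. In particular, $\bbC[X]=\bbC[Y]$.

(iii)$\Rightarrow$(ii). Let $Y$ be the given variety. In the analytic topology it is locally the quotient of a ball by a finite linear group without reflections, and the smooth locus of this quotient is the image of the set where the group acts freely \cite{P}. So each point of $Y$ has a neighbourhood whose smooth part carries a holomorphic connection. The differences of these connections form a cocycle with values in the direct image of $\Omega^1\otimes\End T$ from $Y_{\rm reg}$. This sheaf is the reflexive hull of a coherent sheaf on the normal space $Y$, so it is coherent. As $Y$ is Stein, the cocycle is a coboundary. This gives a connection on $Y_{\rm reg}\supset X$.

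(ii)$\Rightarrow$(i). Average the connection over a maximal compact subgroup of $G$. The result is holomorphic, and hence invariant under $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{metric}]
The Levi-Civita connection is invariant, so the Theorem applies. As an $\Ls_v$-module, $\Lg/\Lh\cong V\oplus\Lg/\Lp$. By ($*$), the $S$-module $V\oplus\Lg/\Lp$ is orthogonal. An $S$-module is orthogonal exactly when it is self-dual and its symplectic irreducible summands have even multiplicities. So if $M_1\oplus M_2$ and $M_2$ are orthogonal, then so is $M_1$. Since $\Lg$ and $\Lp$ are orthogonal, so is $\Lg/\Lp$, and therefore so is $V$. But $V$ has no non-constant invariant polynomials. Hence $V=0$ and $\Lh=\Lp$.
\end{proof}

Finally we deduce the result of \cite{PT}. Let $\Lg$ be a complex simple Lie algebra and let $\Lh$ be the centralizer of a nilpotent element $e\ne0$. Suppose that $X$ carries an invariant connection. On an $H$-invariant complement of $\Lp$ the operator $\ad e$ is both nilpotent and injective, so $\Lp=\Ls=\Lg$. By ($*$), applied to the Kirillov--Kostant form, $V$ is self-dual.

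Let $\lambda$ be the highest weight of an irreducible summand of $V$. Then $\lambda\ne0$, and $-\lambda$ is also a weight of $V$. Fix a Hermitian product invariant under a compact form of $S$ adapted to the maximal torus. Let $w$ be a sum of two unit vectors of weights $\lambda$ and $-\lambda$. If $2\lambda$ is not a root, then $w$ is orthogonal to $\Lg w$, so the orbit $Sw$ is closed by the Kempf--Ness theorem \cite{KN}. This is impossible, since $\{0\}$ is the only closed orbit in $V$. Thus $2\lambda$ is a root, which happens only for the standard module of $\mathfrak{sp}_{2n}$, $n\ge1$. The sum of two copies of this module has a non-constant invariant, so $V=\bbC^{2n}$. The centre of $\Lh=\Lg_v$ contains $e$ and is spanned by a conjugate of a highest root vector, so $e$ lies in the minimal orbit. Conversely, this orbit is open in $\bbC^{2n}/\{\pm1\}$, and Corollary~\ref{alg} applies.

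\end{document}
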